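\documentclass[titlepage,11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dichi}{\vec{\chi}}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Digraphs with a forbidden induced oriented forest are $\chi$-bounded up to logarithmic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an oriented forest $F$, call a digraph \emph{$F$-free} if it has no induced copy of $F$. Aboulker, Charbit, and Naserasr conjectured that $F$-free digraphs with bounded clique number have bounded dichromatic number, in analogy with the Gy\'arf\'as--Sumner conjecture. We prove that this holds up to logarithmic factors for every oriented forest, and even for the ordinary chromatic number: an $n$-vertex $F$-free digraph with bounded clique number has chromatic number $(\log n)^{O(1)}$. For the chromatic number this is best possible apart from the exponent. We also show that the dependence on $n$ cannot be removed for the dichromatic number, even in triangle-free digraphs with no short directed cycles: there is an oriented tree $Y$ on six vertices such that $Y$-free digraphs of this kind can have dichromatic number $\log\log n-O(1)$.
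\end{abstract}

\section{Introduction and preliminaries}

All digraphs in this paper are orientations of finite simple graphs, and the edge $uv$ is directed from $u$ to $v$. Neighbors, degrees, cliques and independent sets of a digraph $D$ are those of its underlying graph. We write $|D|$ for the number of vertices of $D$, and $\omega(D)$ and $\alpha(D)$ for the largest size of a clique and of an independent set. We write $[k]$ for $\{1,\ldots,k\}$ and $\log$ for the logarithm to base two.

A \emph{coloring} of $D$ is a function on $V(D)$ which takes different values on adjacent vertices, and the \emph{chromatic number} $\chi(D)$ is the least number of values taken by a coloring. A \emph{$k$-dicoloring} of $D$ is a function from $V(D)$ to $[k]$ which is not constant on any directed cycle. The least $k$ for which there is one is the \emph{dichromatic number} $\dichi(D)$ \cite{nl}. Thus $\dichi(D)\le\chi(D)$. A class of digraphs is \emph{$\chi$-bounded} if $\chi$ is bounded by a function of $\omega$ on the class, and \emph{$\dichi$-bounded} if the same holds for $\dichi$. A graph or digraph is \emph{$F$-free} if it contains no induced copy of $F$.

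The Gy\'arf\'as--Sumner conjecture \cite{gyarfas,sumner} states that $F$-free graphs are $\chi$-bounded for every forest $F$. For oriented forests this is false, as Gy\'arf\'as \cite{problem} and Kierstead and Trotter \cite{kt} showed for two orientations of the four-vertex path. It is true for the other two orientations and for oriented stars \cite{css}. Aboulker, Charbit, and Naserasr \cite{acn} conjectured that the dichromatic number repairs the statement, that is, that $F$-free digraphs are $\dichi$-bounded for every oriented forest $F$. This has been proved for all orientations of the four-vertex path \cite{cook}. In triangle-free digraphs it has also been proved for the directed six-vertex path \cite{aact} and for all oriented forests on five vertices \cite{five}. Carbonero, Hompe, Moore, and Spirkl \cite{chms} proved it for the directed $t$-vertex path in digraphs with no directed cycle of length less than $t$.

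Our main result applies to all oriented forests. It shows that both directed versions of the Gy\'arf\'as--Sumner conjecture hold up to logarithmic factors:

\begin{thm}\label{main}
For every oriented forest $F$ and every integer $k\ge1$, there is a constant $c$ such that every $F$-free digraph $D$ with $n\ge2$ vertices and $\omega(D)\le k$ satisfies
$$\dichi(D)\le\chi(D)\le c(\log n)^c.$$
\end{thm}

For undirected forests, Nguyen, Scott, and Seymour \cite{nss} proved a bound of $n^{o(1)}$, and Bierbaumer and Buci\'c \cite{bb} recently improved this to a polylogarithmic bound. These results do not imply Theorem \ref{main}, since an $F$-free digraph may contain other orientations of the same forest. Conversely, orienting a graph arbitrarily turns Theorem \ref{main} into a polylogarithmic bound for undirected forests, although our exponent depends on the forest and the one in \cite{bb} does not. The theorem does not extend to ordered forests: Tomon \cite{tomon} constructed triangle-free ordered graphs with chromatic number $n^{\Omega(1/\log\log n)}$ and no induced copy of a fixed ordered path.

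Theorem \ref{main} is tight apart from the exponent, since the shift graphs used in \cite{problem} have chromatic number $\Omega(\log n)$. We prove it by finding large independent sets. For undirected forests, the Gy\'arf\'as--Sumner conjecture predicts independent sets of linear size. For oriented forests, a power of $\log n$ must already be lost at this step:

\begin{thm}\label{stable}
For infinitely many $n$, there is a triangle-free digraph $D$ with $n$ vertices and no induced directed four-vertex path such that $\alpha(D)\le n/(\log n)^{1/2-o(1)}$.
\end{thm}

These examples are acyclic, so they say nothing about the dichromatic number. Our last result shows that the dependence on $n$ is needed there too. Let $Y$ be the oriented tree with vertices $x_1,x_2,x_3,y,y_1,y_2$ and edges
$$x_1y,\quad x_2y,\quad x_3y,\quad x_1y_1,\quad x_2y_2.$$
A cycle in the underlying graph of a digraph is \emph{antidirected} if at each of its vertices, the two edges of the cycle both enter or both leave.

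\begin{thm}\label{counter}
For every integer $g\ge3$, there are $Y$-free digraphs $D$ with arbitrarily large dichromatic number such that every cycle of length at most $g$ in the underlying graph of $D$ is antidirected, and $\dichi(D)\ge\log\log|D|-\log(48g)$.
\end{thm}

These digraphs have no odd cycle and no directed cycle of length at most $g$. Hence the conjecture of \cite{acn} fails for triangle-free digraphs, and by \cite{five} no smaller forest than $Y$ can show this. It also follows that the theorem of \cite{chms} does not extend from directed paths to oriented trees, however many short directed cycles are excluded.

We do not determine the correct order of growth for the dichromatic number, which in the worst case lies between $\log\log n$ and a power of $\log n$. We also do not know whether a polylogarithmic bound on the dichromatic number holds for the \emph{$t$-chordal} digraphs of \cite{chms} with bounded clique number, in which every induced directed cycle has length $t$.

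Section \ref{upper} contains the proof of Theorem \ref{main}, and Section \ref{lower} contains the proofs of Theorems \ref{stable} and \ref{counter}.

\section{The upper bound}\label{upper}

We build the forbidden tree one leaf at a time. To do so, we find a large set $W$ in which every vertex has exactly one neighbor in a second set $Z$, and look for the smaller tree inside $W$. A leaf from $Z$ can be added as long as the vertices of the smaller tree have distinct neighbors in $Z$. We keep track of this by viewing the neighbor in $Z$ as a color, and we prove a stronger statement in which the tree must receive distinct colors under several given colorings.

The following lemma provides $W$ and $Z$. Sampling vertices at a rate inverse to the degree in order to obtain few neighbors is a standard device; see for example \cite{ko}.

\begin{lemma}\label{key}
Let $L\ge1$ and $m\ge0$ be integers. Let $D$ be a digraph in which all degrees are less than $2^L$, with $\alpha(D)<|D|/2$, and let $f_1,\ldots,f_m$ be colorings of $D$. Then there are disjoint sets $W,Z\subseteq V(D)$ such that:
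\begin{itemize}
\item every $w\in W$ has exactly one neighbor in $Z$, and it is an out-neighbor of $w$;
\item for every $i\in[m]$, the sets $f_i(W)$ and $f_i(Z)$ are disjoint; and
\item $|W|\ge |D|/(2^{2m+5}L)$.
\end{itemize}
\end{lemma}

\Proof We first find an induced subdigraph with many edges compared to its maximum degree. Let $D_L=D$. For $j=L,L-1,\ldots,1$, let $X_j$ be the set of vertices of degree at least $2^{j-1}$ in $D_j$, and let $D_{j-1}=D_j\setminus X_j$. All degrees in $D_j$ are less than $2^j$. In particular $D_0$ has no edges, and so $|D_0|<|D|/2$. It follows that $|X_j|\ge |D|/(2L)$ for some $j\in[L]$. Let $H=D_j$ and $\Delta=2^j$. Then all degrees in $H$ are less than $\Delta$, and
$$|E(H)|\ge\frac12\cdot|X_j|\cdot\frac{\Delta}{2}\ge\frac{\Delta|D|}{8L}.$$

Let $S$ be a random subset of $V(H)$ containing each vertex with probability $p=1/(2\Delta)$. For each $i\in[m]$ and each value $a$ of $f_i$, label the pair $(i,a)$ red or blue, each with probability $1/2$. All of these choices are made independently. Call a vertex $v$ \emph{red} if $(i,f_i(v))$ is red for all $i\in[m]$, and \emph{blue} if $(i,f_i(v))$ is blue for all $i\in[m]$. (When $m=0$, every vertex is both.) Call an edge $wz$ of $H$ \emph{good} if
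\begin{itemize}
\item $z\in S$, $w\notin S$, and no neighbor of $w$ other than $z$ is in $S$; and
\item $w$ is blue and $z$ is red.
\end{itemize}
The first event has probability at least $p(1-p)^{\Delta}\ge p/2=1/(4\Delta)$. The second is independent of the first. It has probability $4^{-m}$, because $f_i(w)\ne f_i(z)$ for every $i$. Thus there is an outcome in which the number of good edges is at least
$$\frac{\Delta|D|}{8L}\cdot\frac{1}{4\Delta}\cdot4^{-m}=\frac{|D|}{2^{2m+5}L}.$$

Fix such an outcome. Let $W$ be the set of tails of good edges, and let $Z$ be the set of red vertices in $S$. These sets are disjoint since $W\cap S=\emptyset$. As $H$ is an induced subdigraph of $D$, the first bullet of the lemma follows from the definition of a good edge. The second holds since all vertices of $W$ are blue and all vertices of $Z$ are red. The third holds since distinct good edges have distinct tails. \bbox

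The proof counts edges, and does not distinguish vertices of large out-degree from vertices of large in-degree. This is what allows us to prescribe the direction of each new leaf. Say that a subdigraph is \emph{rainbow} for colorings $f_1,\ldots,f_m$ if each $f_i$ is injective on its vertex set.

\begin{lemma}\label{rainbow}
Let $T$ be an oriented tree with $h\ge2$ vertices, let $L\ge1$ and $m\ge0$ be integers, and let $\rho\ge1$. Let $D$ be a digraph with colorings $f_1,\ldots,f_m$ such that:
\begin{itemize}
\item all degrees in $D$ are less than $2^L$;
\item for every vertex $v$, every set $X$ of neighbors of $v$ contains an independent set of size at least $|X|/\rho$; and
\item no induced copy of $T$ in $D$ is rainbow for $f_1,\ldots,f_m$.
\end{itemize}
Then $|D|\le 2^{(h-2)(2m+h+2)}(\rho L)^{h-2}\alpha(D)$.
\end{lemma}

\Proof We use induction on $h$, for all $m$ simultaneously. Every edge is rainbow, so if $h=2$ then $D$ has no edges and $|D|=\alpha(D)$.

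Now let $h\ge3$. We may assume that $\alpha(D)<|D|/2$, as otherwise the bound holds. Let $v$ be a leaf of $T$, let $u$ be its neighbor, and let $T'=T\setminus v$. By reversing all edges of both $T$ and $D$ if necessary, we may assume that $uv\in E(T)$.

Let $W$ and $Z$ be as in Lemma \ref{key}, and for $w\in W$ let $z(w)$ be the unique neighbor of $w$ in $Z$. Partition $W$ according to the value of $z(w)$. Each part lies in the neighborhood of a vertex, so it has an independent subset containing at least a $1/\rho$ fraction of it. Let $W'$ be the union of these subsets. Then
$$|W'|\ge\frac{|D|}{2^{2m+5}\rho L},$$
and the function $f_{m+1}$ given by $f_{m+1}(w)=z(w)$ is a coloring of $D[W']$.

We claim that no induced copy of $T'$ in $D[W']$ is rainbow for $f_1,\ldots,f_{m+1}$. Suppose that $R$ is such a copy, and let $w$ be its vertex corresponding to $u$. The vertex $z(w)$ is not in $R$, and it is an out-neighbor of $w$. If $w'$ is any other vertex of $R$, then $z(w')\ne z(w)$, and $z(w')$ is the only neighbor of $w'$ in $Z$; so $w'$ is not adjacent to $z(w)$. Hence $V(R)\cup\{z(w)\}$ induces a copy of $T$. This copy is rainbow for $f_1,\ldots,f_m$, because $R$ is, and $f_i(z(w))\notin f_i(W)$ for each $i\in[m]$. This contradicts the third hypothesis and proves the claim.

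The first two hypotheses are inherited by $D[W']$. By induction, applied to $T'$ and $m+1$ colorings,
$$|W'|\le2^{(h-3)(2m+h+3)}(\rho L)^{h-3}\alpha(D).$$
The lemma follows from the two bounds on $|W'|$, since
$$(2m+5)+(h-3)(2m+h+3)=(h-2)(2m+h+2).$$
\bbox

We can now prove our main result. Every oriented forest is an induced subdigraph of an oriented tree with at least two vertices, so Theorem \ref{main} follows from the next statement.

\begin{thm}\label{precise}
Let $T$ be an oriented tree with $h\ge2$ vertices, let $k\ge1$ be an integer, and let $e=(h-1)^{k-1}$. There is a constant $C\ge1$ such that for every integer $L\ge1$, every $T$-free digraph $D$ with $\omega(D)\le k$ and all degrees less than $2^L$ satisfies
$$\alpha(D)\ge\frac{|D|}{CL^{e-1}}.$$
Consequently, every $T$-free digraph with $n\ge2$ vertices and clique number at most $k$ has chromatic number $O((\log n)^e)$.
\end{thm}

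\Proof We prove the first assertion by induction on $k$. If $k=1$, then $D$ has no edges and we may take $C=1$. Let $k\ge2$, let $e'=(h-1)^{k-2}$, and let $C'$ be the constant for $k-1$. Any set of neighbors of a vertex induces a $T$-free digraph with clique number at most $k-1$. Therefore Lemma \ref{rainbow} applies with $m=0$ and $\rho=C'L^{e'-1}$, and gives
$$|D|\le2^{h^2-4}(C')^{h-2}L^{(h-2)e'}\alpha(D).$$
Since $(h-2)e'=e-e'\le e-1$, we may take $C=2^{h^2-4}(C')^{h-2}$.

For the second assertion, let $L=\lceil\log n\rceil$ and $r=CL^{e-1}$. Every induced subdigraph has an independent set containing at least a $1/r$ fraction of its vertices. We remove such sets one after another, giving each a new color. After $s$ steps at most $n\exp(-s/r)$ vertices remain, so we use at most $r\ln n+1=O((\log n)^e)$ colors. \bbox

\section{The constructions}\label{lower}

We begin with Theorem \ref{stable}. As in \cite{kt}, we arrange that the ends of every directed path with three edges are adjacent. To keep the digraph small, we join nearly antipodal points and use concentration of measure, following an idea of Erd\H{o}s and Rogers \cite{er}. We need the bounded differences inequality \cite{mcdiarmid}: if $\phi:\{0,1\}^d\to\mathbb{R}$ changes by at most one when a single coordinate is changed, and $x$ is uniformly random, then for $s\ge0$ each of the events $\phi(x)\ge\mathbb{E}\phi+s$ and $\phi(x)\le\mathbb{E}\phi-s$ has probability at most $\exp(-2s^2/d)$.

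\medskip
\noindent{\bf Proof of Theorem \ref{stable}.}\ \ Let $K\ge2$ be an integer, let $r=\lceil4K\ln K\rceil$, and let $d=2Kr$. For $x,y\in\{0,1\}^d$, let $a(x,y)$ be the number of coordinates in which $x$ and $y$ agree. Let $D$ have vertex set $\{0,1\}^d\times[K]$, with an edge from $(x,i)$ to $(y,j)$ whenever $i<j$ and $a(x,y)\le(j-i)r$. Let $n=|D|=K2^d$.

Suppose that $(x,i),(y,j),(z,l)$ form a triangle, with $i<j<l$. In each coordinate two of $x,y,z$ agree, so
$$d\le a(x,y)+a(y,z)+a(x,z)\le2(l-i)r<d,$$
a contradiction. Next, let $(x_0,i_0),\ldots,(x_3,i_3)$ be a directed path. In any coordinate where $x_0$ and $x_3$ agree, some two consecutive vectors agree. Hence
$$a(x_0,x_3)\le a(x_0,x_1)+a(x_1,x_2)+a(x_2,x_3)\le(i_3-i_0)r,$$
and the path is not induced.

Finally, let $I$ be an independent set, and let $A_i=\{x:(x,i)\in I\}$. Suppose that $i<j$ and that $A_i$ and $A_j$ are nonempty. Define $\phi(y)=\min_{x\in A_i}a(x,y)$. Then $\phi>r$ on $A_j$, while $\phi=0$ on the $|A_i|$ vectors obtained by complementing members of $A_i$. On one of these two sets, $\phi$ lies at least $r/2$ to one side of its mean. Therefore
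$$\min(|A_i|,|A_j|)\le2^d\exp\left(-\frac{r^2}{2d}\right)=2^d\exp\left(-\frac{r}{4K}\right)\le\frac{2^d}{K}.$$
So at most one of $A_1,\ldots,A_K$ has size greater than $2^d/K$, and $|I|\le2\cdot2^d=2n/K$. Since $\log n=O(K^2\log K)$, the theorem follows. \bbox

We turn to Theorem \ref{counter}. Shift-like digraphs on tuples have been used before to obtain large dichromatic number, for instance in \cite{aac}. Our lower bound is the Erd\H{o}s--Szekeres argument known from the study of scrambling families of orders \cite{spencer}, and we remove short cycles by the deletion method of Erd\H{o}s \cite{erdos}.

A \emph{triple} is a set $\{a,b,c\}$ of integers with $a<b<c$. We call $b$ its \emph{middle}, and $a$ and $c$ its \emph{ends}. The \emph{incidence graph} of a set $\mathcal{H}$ of triples in $[N]$ is the bipartite graph on $[N]\cup\mathcal{H}$ in which each triple is adjacent to its three elements.

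\begin{lemma}\label{triples}
Let $g\ge3$, let $k$ be sufficiently large in terms of $g$, and let $M=2^{2^k}+1$ and $N=M^{8g}$. There is a set $\mathcal{H}$ of triples in $[N]$ such that:
\begin{itemize}
\item the incidence graph of $\mathcal{H}$ has no cycle of length at most $2g$; and
\item for any $k$ linear orders of $[N]$, there is a triple in $\mathcal{H}$ whose middle lies between its ends in all $k$ orders.
\end{itemize}
\end{lemma}

\Proof Fix $k$ linear orders of $[N]$, and call a triple \emph{monotone} if its middle lies between its ends in all of them. By the Erd\H{o}s--Szekeres theorem \cite{es}, every sequence of $s^2+1$ distinct numbers has a monotone subsequence of length $s+1$. Applying this once for each order, we see that every $M$-element subset of $[N]$ contains a monotone triple. By averaging over these subsets, the number of monotone triples is at least $\binom N3/\binom M3\ge(N/M)^3$.

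Select each triple independently with probability $p=M^4/N^2$. For fixed orders, the expected number of selected monotone triples is at least $NM$. By the Chernoff bound, the probability that at most $NM/2$ are selected is at most $\exp(-NM/8)$. There are at most $N^{kN}=\exp(8gkN\ln M)$ choices of the orders. Since $k$ is large, with probability greater than $1/2$ every choice of orders has more than $NM/2$ selected monotone triples.

A cycle of length $2j$ in the incidence graph is determined by a cyclic sequence of $j$ elements of $[N]$, together with a third element for each consecutive pair, and it uses $j$ distinct triples. So the expected number of cycles of length at most $2g$ in the incidence graph of the selected triples is at most
$$\sum_{j=2}^{g}N^{2j}p^j\le gM^{4g}=g\sqrt N<N/2.$$
With probability greater than $1/2$, there are fewer than $N$ such cycles.

Take an outcome with both properties, and delete one triple from each of these cycles. As $NM/2\ge N$, the remaining set $\mathcal{H}$ still contains a monotone triple for every choice of orders. \bbox

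\noindent{\bf Proof of Theorem \ref{counter}.}\ \ Let $k$, $M$, $N$ and $\mathcal{H}$ be as in Lemma \ref{triples}. Let $D$ have vertex set $\mathcal{H}$, with an edge from $A$ to $B$ whenever the middle of $A$ is an end of $B$. Two triples of $\mathcal{H}$ share at most one element, since the incidence graph has no cycle of length four. In particular $AB$ and $BA$ are not both edges, so $D$ is an orientation of a simple graph.

First we show that $D$ is $Y$-free. A triple has only two ends, so among any three of its in-neighbors, two have the same middle. These two have the same out-neighbors in $D$. But in $Y$, the three in-neighbors $x_1,x_2,x_3$ of $y$ have pairwise different sets of out-neighbors.

Next, let $A_1,\ldots,A_l$ be the vertices, in order, of a cycle of length $l\le g$ in the underlying graph of $D$. Let $b_i$ be the element shared by $A_i$ and $A_{i+1}$, with indices modulo $l$. Suppose that $b_l\ne b_1$. In the incidence graph, the walk $b_1,A_2,b_2,\ldots,A_l,b_l$ has length $2l-2$, avoids $A_1$, and joins two distinct neighbors of $A_1$. This gives a cycle of length at most $2l\le2g$, a contradiction. By symmetry, all the $b_i$ are equal to a single element $b$. If $b$ is the middle of $A_i$, then both edges of the cycle at $A_i$ leave it, and if $b$ is an end of $A_i$, then both enter it. So the cycle is antidirected.

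Now suppose that $D$ has a $k$-dicoloring. For $i\in[k]$, let $Q_i$ be the digraph on $[N]$ which has an edge from each end to the middle of every triple of color $i$. Suppose that $Q_i$ has a directed cycle with vertices $b_1,\ldots,b_l$ in order. For each $j$, there is a triple $B_j$ of color $i$ with middle $b_j$ and with $b_{j-1}$ as an end, where indices are taken modulo $l$. Then $B_1,\ldots,B_l$ is a directed cycle of $D$ in color $i$, which is impossible. Hence $Q_i$ is acyclic, and there is a linear order $<_i$ of $[N]$ in which the middle of every triple of color $i$ comes after both of its ends. By Lemma \ref{triples}, some triple of $\mathcal{H}$ has its middle between its ends in all of $<_1,\ldots,<_k$. This is a contradiction for the order belonging to its own color.

Thus $\dichi(D)>k$. Finally, $|D|\le N^3=M^{24g}\le2^{48g\cdot2^k}$, and so $k\ge\log\log|D|-\log(48g)$. Since $k$ can be taken arbitrarily large, this completes the proof. \bbox

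\begin{thebibliography}{99}

\bibitem{aac} P. Aboulker, G. Aubian, and P. Charbit, Heroes in oriented complete multipartite graphs, \emph{J. Graph Theory} 105 (2024), 652--669.

\bibitem{aact} P. Aboulker, G. Aubian, P. Charbit, and S. Thomass\'e, $(\vec P_6$, triangle$)$-free digraphs have bounded dichromatic number, arXiv:2212.02272.

\bibitem{acn} P. Aboulker, P. Charbit, and R. Naserasr, Extension of Gy\'arf\'as--Sumner conjecture to digraphs, \emph{Electron. J. Combin.} 28 (2021); arXiv:2009.13319.

\bibitem{bb} M. Bierbaumer and M. Buci\'c, Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture, arXiv:2611.06699.

\bibitem{chms} A. Carbonero, P. Hompe, B. Moore, and S. Spirkl, Digraphs with all induced directed cycles of the same length are not $\dichi$-bounded, arXiv:2203.15575.

\bibitem{css} M. Chudnovsky, A. Scott, and P. Seymour, Induced subgraphs of graphs with large chromatic number. XI. Orientations, \emph{European J. Combin.} 76 (2019), 53--61.

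\bibitem{cook} L. Cook, T. Masa\v{r}\'{\i}k, M. Pilipczuk, A. Reinald, and U. S. Souza, Proving a directed analogue of the Gy\'arf\'as--Sumner conjecture for orientations of $P_4$, arXiv:2209.06171.

\bibitem{five} \emph{Dichromatic bounds for triangle-free digraphs forbidding orientations of 5-vertex trees}, preprint, arXiv:2612.11938.

\bibitem{erdos} P. Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{er} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs, \emph{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{es} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{gyarfas} A. Gy\'arf\'as, On Ramsey covering-numbers, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 801--816.

\bibitem{problem} A. Gy\'arf\'as, Problem 115, \emph{Discrete Math.} 79 (1989/90), 109--110.

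\bibitem{kt} H. A. Kierstead and W. T. Trotter, Colorful induced subgraphs, \emph{Discrete Math.} 101 (1992), 165--169.

\bibitem{ko} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004), 287--304.

\bibitem{mcdiarmid} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{nl} V. Neumann-Lara, The dichromatic number of a digraph, \emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.

\bibitem{nss} T. Nguyen, A. Scott, and P. Seymour, Trees and near-linear stable sets, arXiv:2409.09397.

\bibitem{spencer} J. Spencer, Minimal scrambling sets of simple orders, \emph{Acta Math. Acad. Sci. Hungar.} 22 (1971/72), 349--353.

\bibitem{sumner} D. P. Sumner, Subtrees of a graph and the chromatic number, in \emph{The Theory and Applications of Graphs}, Wiley, 1981, 557--576.

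\bibitem{tomon} I. Tomon, Geometric triangle-free graphs of large chromatic number, arXiv:2610.03517.

\end{thebibliography}

\end{document}
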